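\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{question}{Question}

\begin{document}
\title{Canonical groups of spherical triangulations:\\ a new upper bound and the exact growth rate in the near-homogeneous case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $m_t$ be the largest order of the canonical group of a simple face 2-coloured triangulation of the sphere with $t$ triangles of each colour. We prove that $m_t<\lambda^{t+2}$, where $\lambda=3^{1/3}(14/27)^{2/39}<1.3945$. The best previous upper bound on the growth rate of $m_t$ was McCourt's $6^{1/5}\approx1.431$. For triangulations of maximum degree at most six we determine the growth rate exactly: it is $\beta=1.38135\ldots$, the Mahler measure of $1+x+y$. Hence $\beta\leq\limsup_{t\to\infty}(m_t)^{1/t}\leq\lambda$. We also show that the published proof of the lower bound $(27/2)^{1/8}\approx1.3845$ contains an error, and that the triangulations used in that proof have growth rate at most $\beta$.

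\bigskip\noindent\textbf{Keywords:} Face 2-coloured spherical triangulation; canonical group; arborescence; latin bitrade; Mahler measure.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\cG$ be a triangulation of the sphere whose faces are properly coloured black and white, and whose underlying graph $G$ is simple and has at least four vertices. In this paper the word \emph{triangulation} includes all of these hypotheses. We write $V$ for the vertex set and $t$ for the number of faces of each colour.

Take $V$ as a set of generators of an abelian group, and require the three vertices of each white face to sum to zero. Call the resulting group $\cA_W$, and let $\cA_B$ be its analogue for the black faces. By a theorem of Blackburn and McCourt \cite{BM}, both groups are isomorphic to $\bZ\oplus\bZ\oplus\cC$ for a finite group $\cC=\cC(\cG)$, the \emph{canonical group} of $\cG$. The same authors asked how large this group can be.

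\begin{question}[Blackburn \& McCourt, \cite{BM}]
Write $m_t$ for the maximum of $|\cC(\cG)|$ over triangulations $\cG$ with $t$ faces of each colour. Determine $\limsup_{t\to\infty}(m_t)^{1/t}$.
\end{question}

The lower bound $1.201$ of \cite{BM} was raised to $5123^{1/30}>1.329$ by Grubman and Wanless \cite{GW}. Upper bounds of $6^{1/3}$ and $e^{1/e}$ follow from work of Cavenagh and Wanless \cite{CW} and of Dr\'apal and Kepka \cite{DK}. The closest work to ours is that of McCourt \cite{M}, who proved the upper bound $6^{1/5}\approx1.431$. He also obtained the upper bound $1.4071$ for \emph{near-homogeneous} triangulations, in which six vertices have degree four and the rest have degree six, and he stated a general lower bound of $(27/2)^{1/8}\approx1.3845$.

Our results involve the constants
$$\lambda=3^{1/3}\left(\frac{14}{27}\right)^{2/39}=1.39448\ldots$$
and
$$\beta=\exp\int_0^1\!\!\int_0^1\ln\left|1+e^{2\pi i\phi}+e^{2\pi i\psi}\right|d\phi\,d\psi=1.38135\ldots.$$
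In Section \ref{sec:upper} we prove that $m_t<\lambda^{t+2}$ (Theorem \ref{thm:upper}). We also prove that triangulations with $o(t)$ vertices of degree four have growth rate at most $\beta$ (Theorem \ref{thm:sparse}). In Section \ref{sec:lower} we show that near-homogeneous triangulations attain $\beta$ (Theorem \ref{thm:lower}). This answers the question for that class, and in general gives
$$1.3813<\beta\leq\limsup_{t\to\infty}\,(m_t)^{1/t}\leq\lambda<1.3945.$$

Our lower bound is smaller than the one stated in \cite{M}. However, the count on which that bound rests is incorrect, and the family of triangulations used there does not have the stated growth rate (Proposition \ref{prop:error}). As far as we know, the best lower bound previously proved is therefore that of \cite{GW}. We expect that the answer to the question is $\beta$, but we have not been able to prove this.

As in \cite{M}, we work with arborescences in three digraphs associated with $\cG$. Section \ref{sec:background} collects the facts about them that we need.

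\section{Background and motivation}
\label{sec:background}

\subsection{Canonical groups and arborescences}

The graph $G$ has a proper vertex 3-colouring, with classes $R$, $C$ and $S$ say. Reading these as rows, columns and symbols turns the white and black faces into the two halves of a spherical latin bitrade of size $t$. The interest of the canonical group is that both halves embed in it, and every minimal abelian representation of either half is a quotient of it; see \cite{BM,CW}.

For $v\in V$ put $d_v=\frac12\deg_G(v)$, so that $d_v\geq2$. Euler's formula gives
\begin{equation}
\label{eq:euler}
|V|=t+2\qquad\text{and}\qquad\sum_{v\in V}(d_v-3)=-6.
\end{equation}

For $I\in\{R,C,S\}$, Tutte \cite{T} defined a digraph $D_I$ with vertex set $I$. Each edge of $G$ with no end in $I$ lies in one black and one white face, and it contributes an arc from the third vertex of the black face to the third vertex of the white face. The digraph $D_I$ has $t$ arcs and is strongly connected, and each vertex $u$ has in-degree and out-degree $d_u$. It is embedded in the sphere as the dual of the bipartite graph $G-I$. A \emph{cycle} will always be a directed cycle with no repeated vertex, and parallel arcs are regarded as distinct. The following facts come directly from the construction and the simplicity of $G$.

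\begin{observation}
\label{obs:faces}
Let $I\in\{R,C,S\}$.
\begin{enumerate}[(i)]
\item The faces of $D_I$ correspond to the vertices $x\in V\setminus I$. The face corresponding to $x$ is bounded by a cycle of length $d_x$, with which we identify it.
\item Each face lies to the left of all of its arcs or to the right of all of them. Two distinct faces share at most one arc.
\item A vertex $u\in I$ lies on $2d_u$ distinct faces. Two of them share an arc incident with $u$ if and only if they are consecutive around $u$.
\end{enumerate}
\end{observation}

Choose a \emph{root} $\rho_I$ in each class $I$. Let $P_I$ be the matrix indexed by $I\setminus\{\rho_I\}$ whose $(u,v)$ entry is the number of arcs from $u$ to $v$ divided by $d_u$.

\begin{lemma}[Blackburn \& McCourt \cite{BM}; see also {\cite[Section 2]{M}}]
\label{lem:order}
For each $I\in\{R,C,S\}$, the order of $\cC$ is the determinant of the reduced Laplacian of $D_I$. That is,
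$$|\cC|=\det(\Id-P_I)\prod_{u\in I\setminus\{\rho_I\}}d_u.$$
\end{lemma}

By the Matrix-Tree Theorem, this is also the number of spanning arborescences of $D_I$ directed towards $\rho_I$.

\subsection{Closed walks and the triangular lattice}

Since $D_I$ is strongly connected, $P_I$ has spectral radius less than one. Put
$$\tau_n=\tr P_R^n+\tr P_C^n+\tr P_S^n,$$
so that $0\leq\tau_n\leq t$. Taking logarithms in Lemma \ref{lem:order} and summing over the three classes gives
\begin{equation}
\label{eq:walks}
3\ln|\cC|=\sum_{v\in V\setminus\{\rho_R,\rho_C,\rho_S\}}\ln d_v-\sum_{n\geq1}\frac{\tau_n}{n}.
\end{equation}

Tutte's construction also applies to the infinite triangular lattice. In the resulting digraph, the three arcs leaving a vertex are translates of three fixed vectors at angles of $120^\circ$. Let $p_n$ be the probability that the random walk on this digraph is at its starting point after $n$ steps. Then $p_{3k}=(3k)!/(27^k\,k!^3)$, and $p_n=0$ if $3\nmid n$.

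The next identity is well known. It reflects the correspondence between arborescences of this digraph and lozenge tilings, for which see Kenyon, Propp and Wilson \cite{KPW}. The value of $\beta$ is given by Smyth's formula $\ln\beta=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})=0.323065\ldots$ \cite{Sm}.

\begin{lemma}
\label{lem:beta}
We have $\ln3-\sum_{n\geq1}p_n/n=3\ln\beta$.
\end{lemma}

\begin{proof}
Let $x$, $y$ and $z$ be independent and uniformly distributed on the unit circle, and put $X=(x^3+y^3+z^3)/(3xyz)$. Then $\mathbb{E}(X^n)=p_n$, so $\mathbb{E}\ln|1-sX|=-\sum_{n\geq1}s^np_n/n$ for $0<s<1$. As $s|1-X|\leq|1-sX|\leq2$, we may let $s\to1$. Finally,
$$3|1-X|=\prod_{\omega^3=1}|x+\omega y+\omega^2z|,$$
and the logarithm of each factor has expectation $\ln\beta$.
\end{proof}

\section{Improving the upper bound}
\label{sec:upper}

The only triangulation with $t\leq4$ is the octahedron, for which $|\cC|=2$, so we assume that $t\geq5$.

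Our starting point is taken from \cite{M}: select one arc at random at each vertex, bound the probability that no cycle appears, and average over the three digraphs. The bound in \cite{M} depends only on the expected number of cycles. We obtain a stronger bound that also takes account of cycles that meet. We then count the intersecting pairs supplied by the faces, and finally show that the resulting estimate is weakest when the vertices have degree six.

\subsection{Chains of cycles}

Fix $I$ and write $\rho=\rho_I$. The \emph{weight} of a cycle $\gamma$ of $D_I$ is $w(\gamma)=\prod_{u\in V(\gamma)}1/d_u$. Let $\cX$ be the set of cycles that avoid $\rho$. For $\gamma\in\cX$, let $N(\gamma)$ consist of the members of $\cX$ that share a vertex with $\gamma$, including $\gamma$ itself. Put
$$\mu_1=\sum_{\gamma\in\cX}w(\gamma)\qquad\text{and}\qquad\mu_2=\sum_{\gamma\in\cX}\sum_{\delta\in N(\gamma)}w(\gamma)w(\delta).$$

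The function
$$g(\xi)=\int_0^1\frac{dz}{1-z\xi}=-\frac{\ln(1-\xi)}{\xi}$$
is convex for $\xi<1$. Let $a+b\xi$ be its tangent at $\xi=13/27$. (In the triangular lattice a face has weight $1/27$ and meets $13$ faces, itself included.) Writing $\kappa=\ln(27/14)$, we have
$$a=\frac{54\kappa}{13}-\frac{27}{14}=0.799589\ldots,\qquad b=\frac{27}{13}\left(\frac{27}{14}-\frac{27\kappa}{13}\right)=1.172404\ldots.$$

The proof of the next lemma uses the standard recursion for the independence polynomial at negative arguments; see Scott and Sokal \cite{SS}. In Viennot's language \cite{V}, it retains the totally ordered heaps of cycles.

\begin{lemma}
\label{lem:chains}
We have $-\ln\det(\Id-P_I)\geq a\mu_1+b\mu_2$.
\end{lemma}

\begin{proof}
Let each vertex other than $\rho$ select one of its outgoing arcs, uniformly and independently. Say that a cycle is selected if all of its arcs are. A cycle $\gamma\in\cX$ is selected with probability $w(\gamma)$. Disjoint cycles are selected independently, and two distinct cycles that meet are never both selected. In addition, mark each cycle independently with probability $z\in[0,1]$.

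For $\cY\subseteq\cX$, let $q_{\cY}=q_{\cY}(z)$ be the probability that no member of $\cY$ is both selected and marked. This does not increase when $\cY$ or $z$ increases. The selected arcs form a spanning arborescence exactly when they contain no cycle, so $q_{\cX}(1)=\det(\Id-P_I)>0$. Hence every $q_{\cY}(z)$ is positive.

By inclusion--exclusion, $q_{\cY}$ is the sum of $\prod_\gamma(-zw(\gamma))$ over all sets of pairwise disjoint cycles $\gamma$ in $\cY$. It follows that
\begin{equation}
\label{eq:derivative}
-\frac{d}{dz}q_{\cX}=\sum_{\gamma\in\cX}w(\gamma)\,q_{\cX\setminus N(\gamma)}
\end{equation}
and that, for $\delta\in\cY$,
$$q_{\cY\setminus\{\delta\}}-q_{\cY}=zw(\delta)\,q_{\cY\setminus N(\delta)}\geq zw(\delta)\,q_{\cX\setminus N(\delta)}.$$
Put $r_\gamma=q_{\cX\setminus N(\gamma)}/q_{\cX}$. Deleting the members of $N(\gamma)$ from $\cX$ one at a time gives
\begin{equation}
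\label{eq:recursion}
r_\gamma\geq1+z\sum_{\delta\in N(\gamma)}w(\delta)\,r_\delta.
\end{equation}

Let $\mathbf{x}$ be the vector with entries $\sqrt{w(\gamma)}$. Let $M$ be the symmetric matrix whose $(\gamma,\delta)$ entry is $\sqrt{w(\gamma)w(\delta)}$ if $\delta\in N(\gamma)$ and is zero otherwise. Iterating (\ref{eq:recursion}) and substituting in (\ref{eq:derivative}), we obtain
$$-\frac{d}{dz}\ln q_{\cX}\geq\sum_{k\geq0}z^k\,\mathbf{x}^TM^k\mathbf{x}.$$
In particular the series converges at $z=1$. As $M$ is nonnegative and $\mathbf{x}$ is positive, the Perron--Frobenius Theorem shows that all eigenvalues of $M$ lie in $(-1,1)$. Integrating over $0\leq z\leq1$, and using $g(\xi)\geq a+b\xi$ at each eigenvalue, gives
$$-\ln q_{\cX}(1)\geq\mathbf{x}^Tg(M)\mathbf{x}\geq a\,\mathbf{x}^T\mathbf{x}+b\,\mathbf{x}^TM\mathbf{x}=a\mu_1+b\mu_2,$$
as required.
\end{proof}

\subsection{Pairs of faces}

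We would like to bound $\mu_2$ by counting pairs of faces around each vertex. Two faces may touch in several places, and so be counted several times. We show that the surplus is always covered by other pairs of cycles.

Let $f$ and $f'$ be distinct faces of $D_I$. Each component of the digraph $f\cap f'$ is a single arc or an isolated vertex. Define $\theta(f,f')$ as a sum over these components, in which an arc contributes $1$, and an isolated vertex $u$ contributes $3/(2d_u-3)$ if $d_u\geq3$ and $0$ if $d_u=2$.

Say that $f$ has \emph{type} $(k,j)$ if it has $k$ vertices, exactly $j$ of which satisfy $d_u=2$. By Observation \ref{obs:faces}(iii), a vertex $u$ of $f$ is isolated in $f\cap f'$ for exactly $2d_u-3$ faces $f'$. So a face of type $(k,j)$ satisfies
\begin{equation}
\label{eq:nf}
n_f:=\sum_{f'\neq f}\theta(f,f')=k+3(k-j)=4k-3j.
\end{equation}

\begin{lemma}
\label{lem:pairs}
With $f$ and $f'$ running over the faces of $D_I$ that avoid $\rho$,
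$$\mu_2\geq\sum_fw(f)^2+\sum_f\sum_{f'\neq f}\theta(f,f')\,w(f)w(f').$$
\end{lemma}

\begin{proof}
To each unordered pair $\{f,f'\}$ of distinct faces we will assign at least $\theta(f,f')$ unordered pairs $\{\gamma,\delta\}$ of distinct, intersecting cycles in $f\cup f'$, each with $w(\gamma)w(\delta)\geq w(f)w(f')$. The lemma follows if no pair of cycles is assigned twice.

Let $K_1,\ldots,K_m$ be the components of $f\cap f'$ in their cyclic order along $f$. If $m=0$ we assign nothing, and if $m=1$ we assign $\{f,f'\}$. Suppose that $m\geq2$, and let $Q_i$ be the segment of $f$ from $K_i$ to $K_{i+1}$, with subscripts modulo $m$. Note that $f$ and $f'$ bound disjoint open discs.

First suppose that one of the two faces lies to the left of its arcs and the other to the right. Then the components occur in the same cyclic order along $f'$. Let $Q_i'$ be the segment of $f'$ from $K_i$ to $K_{i+1}$. Exchanging $Q_i$ and $Q_i'$ turns $f$ and $f'$ into two new cycles. We assign the pairs obtained in this way for $1\leq i\leq m-1$, together with $\{f,f'\}$. These $m$ pairs are distinct, as can be seen from the cycle that contains $Q_m$.

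Now suppose that the two faces lie on the same side of their arcs. Then they share no arc, so each $K_i$ is a vertex $u_i$, and these vertices occur in the reverse cyclic order along $f'$. Let $\gamma_i$ be the cycle formed by $Q_i$ and the segment of $f'$ from $u_{i+1}$ to $u_i$. The cycles $\gamma_i$ partition the arcs of $f\cup f'$, so $\prod_iw(\gamma_i)=w(f)w(f')$. If $m=2$, we assign $\{f,f'\}$ and $\{\gamma_1,\gamma_2\}$. If $m\geq3$, we assign $\{\gamma_{i-1},\gamma_i\}$ for each $i$ with $d_{u_i}\geq3$, and we call these pairs \emph{special}.

In every case there are enough pairs, and their weights are large enough. It remains to show that an assigned pair determines $\{f,f'\}$.

Regard cycles as vectors indexed by the arcs. A pair $\{\gamma,\delta\}$ that is not special satisfies $\gamma+\delta=f+f'$. In a linear relation among the faces, any two faces that share an arc have opposite coefficients, so a nontrivial relation involves every face. There are at least five faces, because the simple bipartite graph $G-I$ has $t\geq5$ edges. Hence $f+f'$ determines $\{f,f'\}$.

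The two cycles of a special pair meet in just one vertex, $u$ say. The arc by which either cycle enters $u$ and the arc by which the other leaves $u$ lie on a unique common face. The two faces found in this way are $f$ and $f'$.

Finally, no pair arises in both ways. A pair that is not special either consists of two faces or has at least two common vertices. If both cycles of a special pair were faces, then $f,\gamma_i,f',\gamma_{i-1}$ would be the complete cyclic list of faces around $u_i$, contrary to $d_{u_i}\geq3$.
\end{proof}

We can now express our bound as a sum over single faces. Put
$$\eta=\frac{2b}{729}=0.00321647\ldots\qquad\text{and}\qquad\alpha=\frac{a}{27}+\eta=0.03283090\ldots.$$
The formulae for $a$ and $b$ give
\begin{equation}
\label{eq:constants}
\alpha+12\eta=\frac1{14}\qquad\text{and}\qquad\alpha+\frac{11}{2}\eta=\frac{\kappa}{13}.
\end{equation}
For a face $f$, put $y_f=27w(f)$ and define
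$$F_f(y)=\alpha y-\frac\eta2+\eta\,n_f\left(\min\{y,1\}-\frac12\right).$$

\begin{lemma}
\label{lem:facesum}
With $f$ running over all the faces of $D_I$,
$$\ln|\cC|\leq\sum_{u\in I}\ln d_u-\sum_fF_f(y_f)+1.$$
\end{lemma}

\begin{proof}
Let $y_f^*=0$ if $f$ contains $\rho$, and $y_f^*=y_f$ otherwise. By Lemma \ref{lem:pairs},
$$a\mu_1+b\mu_2\geq\frac a{27}\sum_fy_f^*+\frac\eta2\sum_f(y_f^*)^2+\frac\eta2\sum_f\sum_{f'\neq f}\theta(f,f')\,y_f^*y_{f'}^*.$$
For $y,y'\geq0$ we have $y^2\geq2y-1$ and $yy'\geq\min\{y,1\}+\min\{y',1\}-1$. So, by (\ref{eq:nf}) and the symmetry of $\theta$, the right-hand side is at least $\sum_fF_f(y_f^*)$.

If $f$ contains $\rho$ and has $k\geq2$ vertices, then
$$F_f(y_f)-F_f(0)\leq(\alpha+4k\eta)\frac{27}{2^{k-1}d_\rho}\leq(\alpha+8\eta)\frac{27}{2d_\rho}<\frac{0.8}{d_\rho}.$$
There are $2d_\rho$ such faces, so $\sum_fF_f(y_f^*)\geq\sum_fF_f(y_f)-1.6$. Since $1.6-\ln d_\rho<1$, the result follows from Lemmas \ref{lem:order} and \ref{lem:chains}.
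\end{proof}

\subsection{Averaging over the degrees}

The next lemma separates the effect of the size of a face from the effects of the degrees of its vertices. Define
$$A(2)=0.105,\quad A(3)=\frac\kappa{13}=0.050521\ldots,\quad A(4)=0,$$
and $A(k)=-0.013k$ for $k\geq5$. Also define
$$B(2)=-0.011\qquad\text{and}\qquad B(d)=\frac1{14}\ln\frac{\min\{d,18\}}{3}\quad\text{for }d\geq3.$$

\begin{lemma}
\label{lem:local}
Every face $f$ with $k$ vertices satisfies
\begin{equation}
\label{eq:local}
F_f(y_f)+\sum_{u\in V(f)}B(d_u)\geq A(k).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ have type $(k,j)$, and write $n=n_f=4k-3j$. We always have $F_f(y_f)\geq F_f(0)=-\eta(n+1)/2$. If $k\geq5$, the left-hand side of (\ref{eq:local}) is therefore at least
$$-\frac\eta2(4k-3j+1)-0.011j\geq-\frac\eta2(k+1)-0.011k\geq-0.013k.$$

So let $k\leq4$. Write $y_f=y_0r$, where $y_0=3^{3-k}(3/2)^j$ and $r\in(0,1]$ is the product of $3/d_u$ over the vertices $u$ of $f$ with $d_u\geq3$. Then
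$$\sum_{u\in V(f)}B(d_u)\geq-0.011j+\frac1{14}\ln\min\{1/r,6\}.$$

If $r<1/6$, then $j<k$, and the left-hand side of (\ref{eq:local}) is at least
$$\frac{\ln6}{14}-\frac{\eta(n+1)}2-0.011j.$$
This exceeds $0.107$ when $k=2$ and exceeds $0.067$ when $k\in\{3,4\}$, which is enough.

Suppose that $r\geq1/6$. Note that
$$F_f(y)=\min\left\{\alpha y+\frac{\eta(n-1)}2,\ (\alpha+\eta n)y-\frac{\eta(n+1)}2\right\}.$$
For $c>0$, the minimum of $cr-\frac1{14}\ln r$ over $0<r\leq1$ is
$$\psi(c)=\begin{cases}c,&\text{if }c\leq1/14;\\(1+\ln(14c))/14,&\text{otherwise.}\end{cases}$$
Hence the left-hand side of (\ref{eq:local}) is at least the smaller of
\begin{align*}
\Phi^+&=\psi(\alpha y_0)+\eta(n-1)/2-0.011j\quad\text{and}\\
\Phi^-&=\psi\big((\alpha+\eta n)y_0\big)-\eta(n+1)/2-0.011j.
\end{align*}
For $(k,j)=(3,0)$, both equal $\kappa/13$ by (\ref{eq:constants}). For the other types, the following table gives $(1000\Phi^+,1000\Phi^-)$, rounded down.
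$$\begin{array}{c|ccc}
&k=2&k=3&k=4\\\hline
j=0&(105.6,\,121.2)&&(35.0,\,0.7)\\
j=1&(118.7,\,131.1)&(51.1,\,62.9)&(24.7,\,3.8)\\
j=2&(131.9,\,138.2)&(59.8,\,73.5)&(17.0,\,9.0)\\
j=3&&(73.0,\,81.7)&(13.5,\,16.3)\\
j=4&&&(16.2,\,24.8)
\end{array}$$
Every entry exceeds $1000A(k)$.
\end{proof}

\begin{theorem}
\label{thm:upper}
The canonical group of a triangulation with $t$ faces of each colour has order less than $\lambda^{t+2}$. In particular,
$$\limsup_{t\to\infty}\,(m_t)^{1/t}\leq3^{1/3}\left(\frac{14}{27}\right)^{2/39}<1.3945.$$
\end{theorem}

\begin{proof}
Sum the inequality of Lemma \ref{lem:facesum} over $I\in\{R,C,S\}$ and apply Lemma \ref{lem:local} to every face. A vertex $v$ corresponds to a face of size $d_v$ in two of the three digraphs, and it lies on $2d_v$ faces of the third. Hence
$$3\ln|\cC|\leq3+\sum_{v\in V}U(d_v),\qquad\text{where }U(d)=\ln d-2A(d)+2dB(d).$$

Now $U(3)=\ln3-2\kappa/13=3\ln\lambda=0.997569\ldots$. We claim that
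$$U(d)\leq U(3)+0.555(d-3)$$
for every integer $d\geq2$. For $d\leq5$ this follows from $U(2)<0.440$, $U(4)<1.551$ and $U(5)<2.105$. For $d\geq5$ we have
$$U(d)=\ln d+0.026d+\frac d7\ln\frac{\min\{d,18\}}3.$$
As a function of a real variable this is continuous. Its derivative is less than $0.2+0.026+0.315$ for $5\leq d\leq10$, and less than $0.1+0.026+0.399$ for $d\geq10$ with $d\neq18$. Both sums are less than $0.555$, which proves the claim.

By (\ref{eq:euler}), it follows that
$$3\ln|\cC|\leq3+3(t+2)\ln\lambda-6(0.555)<3(t+2)\ln\lambda,$$
as required.
\end{proof}

As $\ln\lambda<1/3$, a spherical latin trade with a minimal abelian representation of order $N$ has more than $3\ln N-2$ entries.

\subsection{Triangulations with few vertices of degree four}

When almost every vertex has degree six, we can use closed walks of all lengths. The resulting bound applies in particular to near-homogeneous triangulations, and we will see in Section \ref{sec:lower} that it is sharp.

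\begin{theorem}
\label{thm:sparse}
Consider a sequence of triangulations in which $t\to\infty$ and the number of vertices of degree four is $o(t)$. Along this sequence,
$$\limsup|\cC|^{1/t}\leq\beta.$$
\end{theorem}

\begin{proof}
Call a vertex \emph{exceptional} if it is a root or its degree in $G$ is not six. By (\ref{eq:euler}), the sum of $d_v-3$ over the vertices with $d_v\geq4$ is $o(t)$. So the degrees of the exceptional vertices sum to $o(t)$, and the first sum in (\ref{eq:walks}) is $t\ln3+o(t)$.

Fix $n$. The internal vertices of a shortest path from a vertex to the set of exceptional vertices all have degree six. Hence only $o(t)$ vertices lie within distance $2n$ of an exceptional vertex in $G$. Let $v\in I$ be any other vertex, and consider the hexagon of radius $2n$ about the origin of the triangular lattice. Working outwards one layer at a time, we can map this hexagon to $\cG$ so that the origin goes to $v$, face colours are preserved, and the six triangles at each interior vertex go bijectively to the six triangles at its image.

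This map sends distinct closed walks of length $n$ from the origin in the lattice digraph to distinct closed walks from $v$ in $D_I$. The images avoid the exceptional vertices, so each contributes $3^{-n}$ to $P_I^n(v,v)$. Thus $P_I^n(v,v)\geq p_n$, and $\tau_n\geq(p_n-o(1))t$.

Since every $\tau_n$ is nonnegative, (\ref{eq:walks}) gives, for each fixed $K$,
$$\limsup\frac{3\ln|\cC|}{t}\leq\ln3-\sum_{n=1}^K\frac{p_n}n.$$
Let $K\to\infty$ and apply Lemma \ref{lem:beta}.
\end{proof}

\section{Revisiting the lower bound}
\label{sec:lower}

We first explain why we cannot use the lower bound stated in \cite[Section 4]{M}. The construction there starts from the digraph formed by a directed 4-cycle and a fifth vertex, which is joined to each vertex of the cycle by one arc in each direction. A step of the construction takes a face of size four whose vertices all have out-degree two, places a new vertex inside it, and joins that vertex to the four others in both directions. One of the three digraphs of the new triangulation again has such a face, so the step can be repeated. Each step increases $t$ by eight, and it is claimed to multiply $|\cC|$ by at least $27/2$.

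The argument for this claim reroutes arborescences through the new vertex. However, the rerouting creates a cycle if the chosen parent of the new vertex is a descendant of one of its chosen children.

\begin{proposition}
\label{prop:error}
The first step of this construction multiplies $|\cC|$ by $32/3$, which is less than $27/2$. Moreover, the triangulations constructed satisfy $\limsup|\cC|^{1/t}\leq\beta<(27/2)^{1/8}$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the adjacency matrix of the directed 4-cycle, let $\mathbf{1}$ be the all-ones vector, and take the fifth vertex as the root. Initially $|\cC|=\det(2\,\Id-\Pi)=15$. After one step,
$$|\cC|=\det\begin{bmatrix}3\,\Id-\Pi&-\mathbf{1}\\-\mathbf{1}^T&4\end{bmatrix}=(3^4-1)\left(4-\frac42\right)=160.$$

In the triangulation, a step raises the degrees of four vertices from four to six. It also replaces one vertex of degree eight by nine vertices: one of degree eight, four of degree six and four of degree four. No other degree changes. So the number of vertices of degree four is constant, and Theorem \ref{thm:sparse} applies.
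\end{proof}

To obtain a lower bound from (\ref{eq:walks}) we must control the long closed walks. The method is that used by Lyons \cite{L} for undirected graphs, and the following estimate adapts it to our digraphs.

\begin{lemma}
\label{lem:tail}
For every triangulation and every $s\in[1/2,1)$,
$$\sum_{n\geq1}(1-s^n)\frac{\tau_n}n\leq18\,t\sqrt{1-s}.$$
\end{lemma}

\begin{proof}
Fix a class $I$, a vertex $v\in I\setminus\{\rho_I\}$ and $z\in(0,1)$. Let $\Delta$ be the diagonal matrix with entries $d_u$, for $u\in I\setminus\{\rho_I\}$. Let $h$ be column $v$ of the inverse of $\Delta(\Id-zP_I)$, and set $h(\rho_I)=0$. Since every vertex has equal in-degree and out-degree,
$$h(v)=h^T\Delta(\Id-zP_I)h=zE+(1-z)H,$$
where
$$E=\frac12\sum_{\text{arcs }xy}(h(x)-h(y))^2\qquad\text{and}\qquad H=\sum_{u\in I}d_uh(u)^2.$$

Take a directed path $v=v_0,v_1,\ldots,v_\ell=\rho_I$. As $d_u\geq2$ for all $u$, we have $\sum_i(h(v_i)+h(v_{i+1}))^2\leq2H$. The Cauchy--Schwarz and AM--GM inequalities now give
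$$h(v)^2=\sum_{i=0}^{\ell-1}\left(h(v_i)^2-h(v_{i+1})^2\right)\leq2\sqrt{EH}\leq\frac{h(v)}{\sqrt{z(1-z)}}.$$
The $(v,v)$ entry of $(\Id-zP_I)^{-1}$ is $d_vh(v)$, and $\sum_{v\in I}d_v=t$. So the trace of this matrix is at most $t/\sqrt{z(1-z)}$. Summing over the three classes,
$$\sum_{n\geq1}(1-s^n)\frac{\tau_n}n=\int_s^1\sum_{n\geq1}z^{n-1}\tau_n\,dz\leq\int_s^1\frac{3t\,dz}{z^{3/2}\sqrt{1-z}}\leq12\sqrt2\,t\sqrt{1-s},$$
and $12\sqrt2<18$.
\end{proof}

\begin{theorem}
\label{thm:lower}
Let $h_t$ be the maximum of $|\cC(\cG)|$ over near-homogeneous triangulations $\cG$ with $t$ faces of each colour. Then
$$\limsup_{t\to\infty}\,(h_t)^{1/t}=\beta.$$
In particular, $\limsup_{t\to\infty}(m_t)^{1/t}\geq\beta>1.3813$.
\end{theorem}

\begin{proof}
The upper bound is a case of Theorem \ref{thm:sparse}. For the lower bound, form $\cO_N$ by dividing each face of a regular octahedron into $N^2$ congruent equilateral triangles. Its graph is simple, the six original vertices have degree four, and all other vertices have degree six. As the degrees are even, its faces can be properly 2-coloured. So $\cO_N$ is a near-homogeneous triangulation with $t=4N^2$.

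Fix $n$. For all but $O(N)$ vertices $v$, the ball of radius $2n$ about $v$ lies in the interior of a face of the octahedron and contains no root. For such a vertex $v\in I$ we have $P_I^n(v,v)=p_n$. Hence $\tau_n/t\to p_n$ as $N\to\infty$.

Now fix $s\in[1/2,1)$. Since $0\leq\tau_n/t\leq1$, dominated convergence, (\ref{eq:walks}) and Lemma \ref{lem:tail} give
$$\liminf_{N\to\infty}\frac{3\ln|\cC(\cO_N)|}{t}\geq\ln3-\sum_{n\geq1}\frac{s^np_n}{n}-18\sqrt{1-s}.$$
By Lemma \ref{lem:beta}, the right-hand side tends to $3\ln\beta$ as $s\to1$.
\end{proof}

We conjecture that $\limsup_{t\to\infty}(m_t)^{1/t}=\beta$. This is the analogue of Kenyon's conjecture that the square lattice maximises the growth rate, per edge, of the number of spanning trees of a planar graph; see \cite{K,CKP}. By Theorem \ref{thm:sparse}, a family with growth rate greater than $\beta$ would need a positive proportion of its vertices to have degree four. We have not excluded such a family. In particular, since $\beta<(27/2)^{1/8}<\lambda$, the lower bound stated in \cite{M} is neither proved nor disproved here.

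\end{document}
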